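\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp inverse mean ergodic theorems]{Sharp inverse mean ergodic theorems on Banach and Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Stieltjes function $g$ in the setting of Gomilko and Tomilov, and for a wider class of functions, we determine which rates of decay of the Ces\`aro means of a bounded $C_0$-semigroup force an element into the domain of $g(A)$. On Banach spaces the answer is a weighted $L^1$ condition which weakens theirs. For Hilbert space semigroups bounded by $M$ it is the corresponding $L^p$ condition, where $1<p\le2$ and $M\sin(\pi/p)=1$. The conjugate exponent gives a sharp direct theorem.
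\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space $X$, and suppose that
\begin{equation}\label{standing}
\|T(t)\|\le M,\quad t\ge0,\qquad\text{and}\qquad \overline{\ran}(A)=X,
\end{equation}
where $M\ge1$. Then the Ces\`aro means
\[
\Ce_t(A)x:=\frac1t\int_0^tT(s)x\,ds,\qquad t>0,
\]
tend to zero for each $x\in X$. Our subject is the relation between the speed of this convergence and the membership of $x$ in the domain of a function $g(A)$, where $g:(0,\infty)\to(0,\infty)$ satisfies
\begin{equation}\label{limits}
\lim_{z\to0+}g(z)=\infty,\qquad \lim_{z\to0+}zg(z)=0.
\end{equation}

Let us begin with what is known. The \emph{direct theorem} of Gomilko, Haase and Tomilov \cite{GHT} says that if $1/g$ is a Bernstein function and $x\in\ran([1/g](A))$, then $\|\Ce_t(A)x\|=\rmO(1/g(1/t))$. The \emph{inverse theorem} of Gomilko and Tomilov \cite[Theorem 3.4]{GT} says that if $g$ is a Stieltjes function, then
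\begin{equation}\label{GTcond}
\int_1^\infty\frac{|g'(1/t)|\,\|\Ce_t(A)x\|}{t^2}\,dt<\infty\quad\Longrightarrow\quad x\in\dom(g(A)).
\end{equation}
For instance, if $0<\gamma<1$, then
\begin{equation}\label{lograte}
\|\Ce_t(A)x\|=\rmO\big(t^{-\gamma}(\log t)^{-\alpha}\big),\qquad t\to\infty,
\end{equation}
implies $x\in\ran(A^\gamma)$ whenever $\alpha>1$. A multiplication operator on $L^1$ shows that \eqref{GTcond} is optimal under an additional restriction on $g$, see \cite[Section 4]{GT}. For some other Stieltjes functions the hypothesis of \eqref{GTcond} holds only for $x=0$.

On Hilbert spaces, quadratic conditions are available for special classes of operators. For contraction semigroups and powers $g$ they follow from the description of fractional domains as real interpolation spaces, see \cite{AMN} and \cite[Chapters 6 and 7]{Haa}. In discrete time, Cohen, Cuny and Lin \cite{CCL} obtained conditions on the norms of ergodic averages of normal operators which are sufficient, and in some cases necessary. Cuny and Weber \cite{CW} treated arbitrary contractions under conditions on the norms of the orbit, and observed that their result fails for power-bounded operators. A general bounded semigroup on a Hilbert space need not satisfy quadratic estimates; logarithmic bounds for the defect are given in \cite{GMY} and \cite{Sch}.

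This leads to the following question.

\smallskip
{\it Problem:} For which rates $r$ does $\|\Ce_t(A)x\|=\rmO(r(t))$ imply $x\in\dom(g(A))$ for all semigroups satisfying \eqref{standing} on Banach spaces? For which $r$ does it do so on Hilbert spaces?
\smallskip

We answer both parts. For $g$ satisfying \eqref{limits}, write $g\in\cI$ if $zg(z)$ is a Bernstein function, and $g\in\cD$ if $1/g$ is a Bernstein function. The Stieltjes functions satisfying \eqref{limits}, which include all those in \cite[Section 3]{GT}, belong to $\cI\cap\cD$, see \cite[Theorem 6.2 and Corollary 7.4]{SSV}. For $g\in\cI\cup\cD$ put
\[
G(t):=g(1/t),\qquad \eta(t):=\frac{tG'(t)}{G(t)}\in(0,1),\qquad w(t):=\eta(t)(1-\eta(t)).
\]
For $1\le p<\infty$ and a measurable function $r:[1,\infty)\to[0,\infty)$ let
\[
J_p(r):=\int_1^\infty\big(G(t)r(t)\big)^p\,w(t)\,\frac{dt}t .
\]
We write $J_p(x)$ for $J_p(r)$ when $r(t)=\|\Ce_t(A)x\|$. The condition $J_p(x)<\infty$ becomes weaker as $p$ increases, by Proposition \ref{discrete}. Finally, define conjugate exponents $1<p_M\le2\le q_M<\infty$ by
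\[
\frac1{p_M}=1-\frac1\pi\arcsin\frac1M,\qquad \frac1{q_M}=\frac1\pi\arcsin\frac1M .
\]

\begin{theorem}\label{main}
Assume \eqref{standing}, and let $x\in X$.
\begin{itemize}
\item[(i)] If $g\in\cI$ and $J_1(x)<\infty$, then $x\in\dom(g(A))$.
\item[(ii)] If $X$ is a Hilbert space, $g\in\cI$ and $J_{p_M}(x)<\infty$, then $x\in\dom(g(A))$.
\item[(iii)] If $X$ is a Hilbert space, $g\in\cD$ and $x\in\ran([1/g](A))$, then $J_{q_M}(x)<\infty$.
\end{itemize}
\end{theorem}

Call $r:[1,\infty)\to(0,\infty)$ a \emph{regular rate} if $r(t)$ is nonincreasing and $tr(t)$ is nondecreasing. The second requirement is only a normalization, see Remark \ref{regularize}.

\begin{theorem}\label{sharp}
Let $g\in\cI$, let $M\ge1$, and let $r$ be a regular rate. The implication
\begin{equation}\label{implication}
\|\Ce_t(A)x\|=\rmO(r(t)),\quad t\to\infty\quad\Longrightarrow\quad x\in\dom(g(A))
\end{equation}
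holds for all semigroups satisfying \eqref{standing}
\begin{itemize}
\item[(i)] on Banach spaces if and only if $J_1(r)<\infty$;
\item[(ii)] on Hilbert spaces if and only if $J_{p_M}(r)<\infty$.
\end{itemize}
\end{theorem}

Thus on Hilbert spaces the exact requirement in \eqref{lograte} is
\[
\alpha>1-\frac1\pi\arcsin\frac1M .
\]
The exponent $q_M$ is also optimal for every $g$ and $M$, by Theorem \ref{sharpdirect}.

The integrand of $J_1(x)$ is the one in \eqref{GTcond} multiplied by $1-\eta(t)$. So Theorem \ref{main}(i) contains \eqref{GTcond}, and the additional factor makes the condition optimal for all $g$. The main work lies in Theorem \ref{main}(ii). It rests on an upper $\ell^p$-estimate for differences of resolvents, Theorem \ref{key}, which holds at the critical exponent $p_M$ itself.

Several of our tools have a history. Upper $\ell^p$-estimates with some $p>1$ for Schauder bases are due to Gurari\u{\i} and Gurari\u{\i} \cite{GG} and James \cite{Jam}; see also \cite{MS} for Hilbert spaces. The sequence by which we discretize $G$ is a standard device of interpolation theory, see e.g.\ \cite{Jan}. The power kernels in our proofs are those of the Mandelbrot--Van Ness representation of fractional Brownian motion \cite{MVN}, and the angle estimate in Lemma \ref{model} is a power weight instance of the Helson--Szeg\H{o} theorem \cite{HS}. Multipliers of conditional bases are a familiar source of examples, see \cite{BC} and \cite{Sch}.

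Theorem \ref{main} is proved in Section \ref{rates} and Theorem \ref{sharp} in Section \ref{optimality}. The Appendix treats superreflexive spaces and power-bounded operators.

\subsection{Notation}
We write $\dom(A)$ and $\ran(A)$ for the domain and the range of $A$, and $|E|$ for the length of an interval $E$. A \emph{step function} is a finite linear combination, with scalar or vector coefficients, of indicators of bounded intervals. Unless stated otherwise, $C$ is a positive constant which may change from line to line and depends only on $M$ and on the exponent under consideration.

\section{Preliminaries}

\subsection{Abel means and functional calculus}
Put
\[
P(t):=(I+tA)^{-1}=\frac1t\int_0^\infty e^{-s/t}T(s)\,ds,\qquad Q(t):=I-P(t)=tAP(t),\qquad t>0.
\]
These operators commute, $\|P(t)\|\le M$, and $Q(t)\to I$ strongly as $t\to\infty$ because $\ran(A)$ is dense. We shall often use the identities
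\begin{equation}\label{resid}
Q(s)P(t)=\frac st\,P(s)Q(t),\qquad P(s)=\Big(P(s)+\frac ts\,Q(s)\Big)P(t).
\end{equation}

\begin{lemma}\label{abel}
For $x\in X$ and $s,t>0$,
\begin{align}
\|P(s)x\|&\le C\max(1,t/s)\|P(t)x\|,\label{ab1}\\
\|\Ce_t(A)x\|&\le C\|P(t)x\|,\label{ab2}\\
\|P(t)x\|&\le C\int_t^{3t}\|\Ce_u(A)x\|\,\frac{du}u.\label{ab3}
\end{align}
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{resid}, and the second from
\[
\Ce_t(A)=(\Ce_t(A)+I-T(t))P(t).
\]
For the third, let $S_u:=u\Ce_u(A)$ and $\omega:=\sup_{0<u\le t}\|S_ux\|$. Since $S_{u+v}=S_u+T(u)S_v$, splitting $[0,v]$ into intervals of length at most $t$ gives $\|S_vx\|\le M(1+v/t)\omega$. Hence
\[
\|P(t)x\|=\Big\|\frac1{t^2}\int_0^\infty e^{-v/t}S_vx\,dv\Big\|\le\frac{2M\omega}t .
\]
Averaging $S_u=S_{u+v}-T(u)S_v$ over $v\in[t,2t]$ yields $\omega\le(M+1)t^{-1}\int_t^{3t}\|S_vx\|\,dv$, and \eqref{ab3} follows.
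\end{proof}

A Bernstein function $h$ with $h(0+)=0$ has the form
\[
h(z)=bz+\int_{0+}^\infty(1-e^{-sz})\,\mu(ds),
\]
where $b\ge0$, $\mu\ge0$ and $\int_{0+}^\infty\min(1,s)\,\mu(ds)<\infty$. Functions of $A$ are understood in the extended Hille--Phillips calculus, for which we refer to \cite[Section 2]{GT} and \cite{GHT}. We need three of its properties. The operators it defines are closed. If $f(A)$ is defined and $e$ is the Laplace transform of a bounded measure, then $e(A)f(A)\subset f(A)e(A)=(fe)(A)$. Finally, $h(z)/(1+z)$ is such a Laplace transform, $\dom(A)\subset\dom(h(A))$, and
\begin{equation}\label{phillips}
h(A)y=bAy+\int_{0+}^\infty(y-T(s)y)\,\mu(ds),\qquad y\in\dom(A).
\end{equation}
As $A$ is injective under \eqref{standing}, every $g\in\cI$ is regularized by $z/(1+z)$, so $g(A)$ is defined. If $g\in\cI\cap\cD$, then $\dom(g(A))=\ran([1/g](A))$, see \cite[Section 1.2]{Haa}.

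\begin{lemma}\label{bern}
If $h$ is a Bernstein function with $h(0+)=0$, then $\|h(A)P(t)\|\le Ch(1/t)$ for $t>0$. If $g\in\cI$, then $g(A)Q(t)$ is everywhere defined and $\|g(A)Q(t)\|\le CG(t)$.
\end{lemma}

\begin{proof}
From $(I-T(s))P(t)=(s/t)\Ce_s(A)Q(t)$ and the trivial bound we get
\[
\|(I-T(s))P(t)\|\le C\min(1,s/t)\le C(1-e^{-s/t}).
\]
Also $\|AP(t)\|\le C/t$, so \eqref{phillips} gives the first assertion. For $h(z)=zg(z)$ the product rule gives $g(A)Q(t)=t\,h(A)P(t)$, whence the second.
\end{proof}

\subsection{Lacunary differences}
Let $(t_k)_{k\ge0}$ be positive numbers with $t_{k+1}\ge4t_k$. Set $P_k:=P(t_k)$, $Q_k:=Q(t_k)$, $\epsilon_k:=t_k/t_{k+1}$ and
\begin{equation}\label{delta}
\Delta_k:=P_k-P_{k+1}=Q_{k+1}-Q_k=(1-\epsilon_k)P_kQ_{k+1}.
\end{equation}
By \eqref{resid},
\begin{equation}\label{offdiag}
\|Q_i\Delta_k\|\le C4^{i-k},\qquad \|P_i\Delta_k\|\le C4^{k-i},\qquad i,k\ge0.
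\end{equation}

\begin{lemma}\label{reproduce}
Let $\chi(u):=30\int_0^uv^2(1-v)^2\,dv$. Then $\chi(Q_k)\to I$ strongly, and
\[
\chi(Q_{k+1})-\chi(Q_k)=\Delta_k^3R_k,
\]
where $R_k$ is a polynomial in $P_k$ and $P_{k+1}$ with $\|R_k\|\le C$.
\end{lemma}

\begin{proof}
The first claim holds since $\chi(1)=1$. With $B_\lambda:=(1-\lambda)Q_k+\lambda Q_{k+1}$ we have
\[
\chi(Q_{k+1})-\chi(Q_k)=30\Delta_k\int_0^1B_\lambda^2(I-B_\lambda)^2\,d\lambda .
\]
Moreover, $Q_k=Q_{k+1}(Q_k+\epsilon_kP_k)$ and $P_{k+1}=P_k(P_{k+1}+\epsilon_kQ_{k+1})$. Thus $B_\lambda(I-B_\lambda)$ is the product of $P_kQ_{k+1}$ and a uniformly bounded polynomial in $P_k,P_{k+1}$. It remains to use \eqref{delta} and $1-\epsilon_k\ge3/4$.
\end{proof}

\subsection{Power kernels}
For $\beta\in(1/2,1)$ define $\kappa_\pm(\xi):=|\xi|^{-\beta}$ if $\pm\xi>0$, and $\kappa_\pm(\xi):=0$ otherwise.

\begin{lemma}\label{kernel}
Let $\sigma:=-\cos\pi\beta$, and let $f$ be a step function with values in a Hilbert space. Then $\kappa_\pm*f$ are continuous and square integrable on $\R$, and
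\[
\|\kappa_-*f-\sigma\kappa_+*f\|_{L^2}=\sin(\pi\beta)\,\|\kappa_-*f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The kernels belong to $L^1+L^2$, which gives the first claim. Their Fourier transforms are
\begin{equation}\label{fourier}
\widehat{\kappa_\pm}(\omega)=\Gamma(1-\beta)|\omega|^{\beta-1}\exp\big(\mp\tfrac{i\pi}2(1-\beta)\sgn\omega\big).
\end{equation}
Hence $|\widehat{\kappa_-}-\sigma\widehat{\kappa_+}|^2=(1-\sigma^2)|\widehat{\kappa_-}|^2$, and Plancherel's theorem applies.
\end{proof}

\section{Direct and inverse theorems with rates}\label{rates}

In this section we assume \eqref{standing} and $g\in\cI\cup\cD$.

Let $h$ be the Bernstein function $zg(z)$ or $1/g(z)$, as the case may be. By \eqref{limits}, $h(0+)=0$ and $h$ is not linear. So $h'$ and $-(h(z)/z)'$ are strictly positive, and they are nonincreasing because $h'$ and $h(z)/z$ are completely monotone. The number $zh'(z)/h(z)$ equals $1-\eta(1/z)$ in the first case and $\eta(1/z)$ in the second. In both cases $0<\eta<1$, the functions $G(t)$ and $t/G(t)$ increase strictly to infinity, and
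\[
w(1/z)=z^3\,\frac{h'(z)\,\big(-(h(z)/z)'\big)}{h(z)^2}.
\]
In particular,
\begin{equation}\label{wmono}
t^3w(t)\quad\text{is nondecreasing.}
\end{equation}

Let $t_0:=1$, and let $t_{k+1}$ be the least number such that
\begin{equation}\label{tk}
G(t_{k+1})\ge2G(t_k)\qquad\text{and}\qquad\frac{t_{k+1}}{G(t_{k+1})}\ge\frac{2t_k}{G(t_k)}.
\end{equation}
Then $t_{k+1}\ge4t_k$, and for each $k$ at least one of the inequalities \eqref{tk} is an equality. We first express the integrals $J_p$ through this sequence.

\begin{proposition}\label{discrete}
Let $1\le p<\infty$. For a regular rate $r$, and for $x\in X$,
\begin{align*}
J_p(r)<\infty&\iff\big(G(t_k)r(t_k)\big)_{k\ge0}\in\ell^p,\\
J_p(x)<\infty&\iff\big(G(t_k)\|P_kx\|\big)_{k\ge0}\in\ell^p.
\end{align*}
\end{proposition}

\begin{proof}
We prove the first equivalence for every measurable $r\ge0$ such that
\begin{equation}\label{quasi}
r(s)\le B\max(1,t/s)\,r(t),\qquad s,t\ge1,
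\end{equation}
with some constant $B$. Put $a_k:=G(t_k)r(t_k)$ and $\nu(dt):=w(t)\,dt/t$. Note that $\eta\,dt/t=d\log G$ and $(1-\eta)\,dt/t=d\log(t/G)$.

If the first inequality in \eqref{tk} is an equality, then $Gr\le2Ba_k$ on $[t_k,t_{k+1}]$. If the second one is, then $Gr\le2Ba_{k+1}$ there. In either case $\nu([t_k,t_{k+1}])\le\log2$. So $(a_k)\in\ell^p$ implies $J_p(r)<\infty$.

Conversely, for $k\ge1$ choose $u\in[t_{k-1},t_k)$ and $v\in(t_k,t_{k+1}]$ with $G(u)=G(t_k)/2$ and $v/G(v)=2t_k/G(t_k)$. By \eqref{quasi}, $Gr\ge a_k/(4B)$ on $[u,2v]$. If $\eta<1/2$ throughout $[u,v]$, then $\nu([u,t_k])\ge\frac12\log2$. If $\eta>1/2$ throughout $[u,v]$, then $\nu([t_k,v])\ge\frac12\log2$. Otherwise $\eta(s)=1/2$ for some $s\in[u,v]$, and $w\ge1/32$ on $[s,2s]$ by \eqref{wmono}. Thus always
\[
\int_{t_{k-1}}^{t_{k+2}}(Gr)^p\,d\nu\ge\frac{\log2}{32}\Big(\frac{a_k}{4B}\Big)^p,
\]
and summation over $k$ completes the proof of the first equivalence.

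By \eqref{ab1}, it applies to $r_x(t):=\|P(t)x\|$. We have $J_p(x)\le CJ_p(r_x)$ by \eqref{ab2}. On the other hand, \eqref{ab3}, H\"older's inequality, the monotonicity of $G$ and \eqref{wmono} give
\[
J_p(r_x)\le C\int_1^\infty\int_t^{3t}\big(G(s)\|\Ce_s(A)x\|\big)^pw(s)\,\frac{ds}s\,\frac{dt}t\le CJ_p(x).\qedhere
\]
\end{proof}

The next estimate is the heart of the paper. Its proof uses neither $g$ nor the density of $\ran(A)$.

\begin{theorem}\label{key}
Let $X$ be a Hilbert space, let $t_{k+1}\ge4t_k$ for all $k$, and let $p=p_M$. Then for all $N\ge0$ and $z_0,\dots,z_N\in X$,
\begin{equation}\label{upper}
\Big\|\sum_{k=0}^N\Delta_k^2z_k\Big\|\le C\Big(\sum_{k=0}^N\|z_k\|^p\Big)^{1/p}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $M=1$, so that $p=2$. For $\re z>0$,
\[
\sum_k\Big|\frac1{1+t_kz}-\frac1{1+t_{k+1}z}\Big|\le\int_0^\infty\frac{|z|\,dt}{|1+tz|^2}\le\frac\pi2 .
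\]
By von Neumann's inequality for the half-plane \cite[Section 7.1]{Haa}, $\|\sum_{k\le N}\pm\Delta_k\|\le\pi/2$ for every choice of signs. Passing to adjoints and averaging over the signs, we obtain $\sum_k\|\Delta_k^*y\|^2\le(\pi/2)^2\|y\|^2$ for $y\in X$. Now \eqref{upper} follows by duality.

From now on $M>1$. Put $\beta:=1/p\in(1/2,1)$ and $\sigma:=-\cos\pi\beta$, and note that $M\sin\pi\beta=1$. We shall integrate the inequalities $M^2\|y\|^2-\|P_ky\|^2\ge0$ over a family of vectors $y$ chosen so that the main terms cancel by Lemma \ref{kernel}.

\smallskip
\emph{Step 1: normalization.} We may assume that not all $z_k$ vanish. Let $y_k:=\Delta_k^2z_k$ and $\ell_k:=\sum_j2^{-|j-k|}\|z_j\|^p>0$. Then $\sum_k\ell_k\le3\sum_k\|z_k\|^p$, and
\begin{equation}\label{ell}
\|z_k\|\le\ell_k^\beta,\qquad \ell_j\le2^{|j-k|}\ell_k .
\end{equation}
It suffices to prove that
\[
L:=\max_{0\le m\le n\le N}\Big\|\sum_{k=m}^ny_k\Big\|\Big(\sum_{k=m}^n\ell_k\Big)^{-\beta}\le C,
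\]
and we may suppose that $L\ge1$. Fix $m,n$ for which the maximum is attained. Henceforth $j$ and $k$ range over $m,\dots,n$. Replacing $(z_k,\ell_k)$ by $(\lambda^\beta z_k,\lambda\ell_k)$ with a suitable $\lambda>0$, we arrange that $\sum_{k=m}^n\ell_k=1$.

Divide $[0,1]$, from left to right, into closed intervals $I_m,\dots,I_n$ of lengths $\ell_m,\dots,\ell_n$, and set
\[
f:=\sum_k\ell_k^{-1}\mathbf 1_{I_k}\,y_k .
\]
Then
\begin{equation}\label{holder}
\Big\|\int_0^1f\Big\|=L,\qquad\Big\|\int_Ef\Big\|\le3L|E|^\beta\quad\text{for every bounded interval }E.
\end{equation}
Indeed, the intervals $I_k$ contained in $E$ contribute at most $L|E|^\beta$ together. There are at most two further pieces, and a piece of $I_k$ of length $d$ contributes at most $Ld\ell_k^{\beta-1}\le Ld^\beta$.

Define
\[
V:=\kappa_-*f,\qquad U:=\kappa_+*f,\qquad \Phi:=V-\sigma U.
\]
By Lemma \ref{kernel},
\begin{equation}\label{cancel}
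M\|\Phi\|_{L^2}=\|V\|_{L^2}.
\end{equation}

\smallskip
\emph{Step 2: oscillation of $V$ and $\Phi$.} We claim that
\begin{equation}\label{osc}
\|V(\xi)-V(\xi')\|+\|\Phi(\xi)-\Phi(\xi')\|\le CL(1+|j-k|),\qquad\xi\in I_j,\ \xi'\in I_k.
\end{equation}
Let $c:=\max I_j+\ell_j/2$. For $\xi\in I_j$, integration by parts gives
\[
V(\xi)=\int_\xi^c(\tau-\xi)^{-\beta}f(\tau)\,d\tau+\beta\int_c^\infty(\tau-\xi)^{-\beta-1}\Big(\int_c^\tau f\Big)\,d\tau .
\]
If $j<n$, then $\ell_{j+1}\ge\ell_j/2$, while $f$ vanishes to the right of $I_n$. So $\|f\|\le2L\ell_j^{\beta-1}$ almost everywhere on $[\xi,c]$, and the first term has norm at most $CL$. By \eqref{holder}, the derivative of the second term with respect to $\xi$ has norm at most $CL\int_c^\infty(\tau-\xi)^{-2}\,d\tau\le CL/\ell_j$. Hence the oscillation of $V$ on $I_j$ is at most $CL$. By reflection the same is true of $U$. Adding these bounds over consecutive intervals proves \eqref{osc}.

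\smallskip
\emph{Step 3: corrections with mean zero.} Define an operator function $\Pi$, outside a finite subset of $\R$, by
\[
\Pi(\xi):=\begin{cases}
I,&\xi<0,\\
P_k,&\xi\text{ in the left half of }I_k,\\
P_{k+1},&\xi\text{ in the right half of }I_k,\\
0,&\xi>1.
\end{cases}
\]
Thus $\|\Pi(\xi)\|\le M$. Write $V=\sum_kv_ky_k$ and $U=\sum_ku_ky_k$, where $v_k:=\ell_k^{-1}\kappa_-*\mathbf 1_{I_k}$ and $u_k:=\ell_k^{-1}\kappa_+*\mathbf 1_{I_k}$. We have $0\le u_k,v_k\le\ell_k^{-\beta}/(1-\beta)$. Also, $v_k$ vanishes to the right of $I_k$ and $u_k$ vanishes to the left of $I_k$. Now
\[
\Pi\Phi-V=\sum_k\Delta_kd_k,\qquad d_k(\xi):=\big[v_k(\xi)(\Pi(\xi)-I)-\sigma u_k(\xi)\Pi(\xi)\big]\Delta_kz_k .
\]
Each $d_k$ vanishes outside $[0,1]$. At a point of $I_j$ it equals $-v_kQ_i\Delta_kz_k$ if $j<k$, and $-\sigma u_kP_i\Delta_kz_k$ if $j>k$, where $i\in\{j,j+1\}$. Therefore \eqref{offdiag} and \eqref{ell} show that $\|d_k\|\le C4^{-|j-k|}$ on $I_j$; for $j=k$ this follows from \eqref{ell} alone. Consequently, the vector $\zeta_k:=\int d_k$ satisfies
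\[
\|\zeta_k\|\le C\sum_j4^{-|j-k|}\ell_j\le C\ell_k .
\]

Let $e_k$ equal $-2\zeta_k/\ell_k$ on the left half of $I_k$, $2\zeta_k/\ell_k$ on its right half, and $0$ elsewhere. Put $e_k':=\Delta_kd_k+\Pi e_k$. Since $\int\Pi e_k=-(P_k-P_{k+1})\zeta_k=-\Delta_k\zeta_k$, we have
\begin{equation}\label{errors}
\int e_k=\int e_k'=0,\qquad\|e_k\|+\|e_k'\|\le C4^{-|j-k|}\quad\text{on }I_j,
\end{equation}
and both functions vanish outside $[0,1]$. Their sums $e:=\sum_ke_k$ and $e':=\sum_ke_k'$ satisfy
\begin{equation}\label{exact}
\Pi(\Phi+e)=V+e',\qquad\|e\|_{L^2}+\|e'\|_{L^2}\le C.
\end{equation}
Fix points $\xi_k\in I_k$. By \eqref{errors} and \eqref{osc},
\begin{align*}
|\langle V,e'\rangle_{L^2}|&\le\sum_k\int_0^1\|V(\xi)-V(\xi_k)\|\,\|e_k'(\xi)\|\,d\xi\\
&\le CL\sum_{j,k}(1+|j-k|)4^{-|j-k|}\ell_j\le CL .
\end{align*}
In the same way, $|\langle\Phi,e\rangle_{L^2}|\le CL$.

\smallskip
\emph{Step 4: conclusion.} By \eqref{exact}, the integrable function
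\[
\Lambda(\xi):=M^2\|\Phi(\xi)+e(\xi)\|^2-\|V(\xi)+e'(\xi)\|^2
\]
is nonnegative almost everywhere. For $\xi<0$ we have $U=e=e'=0$, so that $\Lambda=(M^2-1)\|V\|^2$ there. Expanding the squares and using \eqref{cancel}, Step 3 and $L\ge1$, we get
\begin{equation}\label{linear}
(M^2-1)\int_{-\infty}^0\|V(\xi)\|^2\,d\xi\le\int_\R\Lambda(\xi)\,d\xi\le CL .
\end{equation}
On the other hand, for $s>0$,
\[
V(-s)=(1+s)^{-\beta}\int_0^1f+\beta\int_0^1(\tau+s)^{-\beta-1}\Big(\int_0^\tau f\Big)\,d\tau .
\]
By \eqref{holder}, $\|V(-s)\|\ge Ls^{-\beta}(1/2-3/s)\ge Ls^{-\beta}/4$ for $s\ge12$. Thus \eqref{linear} yields $L^2\le CL$, as required.
\end{proof}

We can now prove Theorem \ref{main}, beginning with the direct statement. In both proofs $(t_k)$ is the sequence given by \eqref{tk}, and $a_k:=G(t_k)\|P_kx\|$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $q=q_M$, $h=1/g$ and $x=h(A)y$. Applying Theorem \ref{key} to the adjoint semigroup and using duality, we obtain
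\begin{equation}\label{lower}
\Big(\sum_k\|\Delta_k^2y\|^q\Big)^{1/q}\le C\|y\|.
\end{equation}
The operators $B_j:=G(t_j)h(A)P_j$ are uniformly bounded by Lemma \ref{bern}, and $a_j=\|B_jy\|$. By the product rule and \eqref{resid},
\[
B_jP_k=\frac{G(t_j)}{G(t_k)}B_kP_j,\qquad B_jQ_k=\frac{t_kG(t_j)}{t_jG(t_k)}B_kQ_j .
\]
In view of \eqref{tk}, the first operator has norm at most $C2^{j-k}$ for $k\ge j$, and the second has norm at most $C2^{k-j}$ for $k\le j$. Hence $\|B_j\Delta_k\|\le C2^{-|j-k|}$ by \eqref{delta}, and $\|B_j\chi(Q_0)\|\le C2^{-j}$. Lemma \ref{reproduce} gives $y=\chi(Q_0)y+\sum_k\Delta_kR_k\Delta_k^2y$, so
\[
a_j\le C2^{-j}\|y\|+C\sum_k2^{-|j-k|}\|\Delta_k^2y\| .
\]
By \eqref{lower} and Young's inequality, $(a_j)\in\ell^q$. Proposition \ref{discrete} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Let $p=1$ in case (i) and $p=p_M$ in case (ii). Then \eqref{upper} holds, by the triangle inequality or by Theorem \ref{key}. Also $(a_k)\in\ell^p$ by Proposition \ref{discrete}. We claim that
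\begin{equation}\label{block}
\|g(A)\Delta_kx\|\le C(a_k+a_{k+1}).
\end{equation}
If $G(t_{k+1})=2G(t_k)$, then Lemma \ref{bern} gives
\[
\|g(A)Q_{k+1}P_kx\|\le CG(t_{k+1})\|P_kx\|\le Ca_k .
\]
Otherwise $t_{k+1}G(t_k)/t_k=2G(t_{k+1})$, and by \eqref{resid},
\[
\|g(A)Q_{k+1}P_kx\|=\frac{t_{k+1}}{t_k}\|g(A)Q_kP_{k+1}x\|\le Ca_{k+1}.
\]
This proves \eqref{block}.

The elements $x_n:=\chi(Q_n)x$ lie in $\ran(Q_n)\subset\dom(g(A))$ and converge to $x$. By Lemma \ref{reproduce} and the product rule,
\[
g(A)(x_n-x_m)=\sum_{k=m}^{n-1}\Delta_k^2z_k,\qquad z_k:=R_kg(A)\Delta_kx,\qquad m<n.
\]
Since $\sum_k\|z_k\|^p<\infty$ by \eqref{block}, the estimate \eqref{upper} shows that $(g(A)x_n)$ is a Cauchy sequence. As $g(A)$ is closed, $x\in\dom(g(A))$.
\end{proof}

For $M=1$ the two exponents coincide, and the domain is characterized by the norms of the means.

\begin{corollary}
Let $X$ be a Hilbert space, $M=1$ and $g\in\cI\cap\cD$. Then $x\in\dom(g(A))$ if and only if $J_2(x)<\infty$.
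\end{corollary}

The next statement follows from $w(t)\,dt/t\le d\log G(t)$. It should be compared with \cite[Corollary 3.8]{GT}, where the power of the logarithm exceeds $1$.

\begin{corollary}
Let $X$ be a Hilbert space and $g\in\cI$. If
\[
\|\Ce_t(A)x\|=\rmO\Big(\frac1{g(1/t)\log^\alpha(2+g(1/t))}\Big),\qquad t\to\infty,
\]
for some $\alpha>1-\frac1\pi\arcsin\frac1M$, then $x\in\dom(g(A))$. In particular, $\alpha=1$ suffices for every $M$.
\end{corollary}

\begin{remark}
There is no inverse theorem for the ranges of all Bernstein functions. Take $h(z)=(1-e^{-z})^{1/2}$, $g=1/h\in\cD$, $X=\mathbb C$ and $A=2\pi i$. Then $\|\Ce_t(A)x\|=\rmO(1/t)$ and $J_1(x)<\infty$ for every $x$, whereas $h(A)=0$.
\end{remark}

\section{Optimality of the conditions}\label{optimality}

Our examples are diagonal operators on spaces of step functions. Throughout the section, either $M\ge1$ and $p=p_M$, or $M=p=1$.

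\begin{lemma}\label{model}
There is a norm $\|\cdot\|_*$ on the scalar step functions such that
\begin{itemize}
\item[(a)] $\|\mathbf 1_E\|_*=|E|^{1/p}$ for every bounded interval $E$;
\item[(b)] $\|f\mathbf 1_{(a,\infty)}\|_*\le M\|f\|_*$ for all $a\in\R$;
\item[(c)] for each bounded interval $E$, the functional $f\mapsto\int f$ is bounded on the step functions supported in $E$.
\end{itemize}
If $p>1$, the norm is given by an inner product.
\end{lemma}

\begin{proof}
For $p=1$ and $p=2$ take the norm of $L^p(\R)$. For $1<p<2$ use the kernels $\kappa_\pm$ with the exponent $\beta:=3/2-1/p\in(1/2,1)$, and let $\|f\|_*:=c\|\kappa_-*f\|_{L^2}$, where $c$ is chosen so that $\|\mathbf 1_{[0,1]}\|_*=1$. Then (a) follows by translation and scaling.

Write $f=f_1+f_2$ with $f_2=f\mathbf 1_{(a,\infty)}$. The function $\kappa_-*f_1$ vanishes on $(a,\infty)$, and $\kappa_+*f_2$ vanishes on $(-\infty,a)$. So, by Lemma \ref{kernel},
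\[
|\langle f_1,f_2\rangle_*|=c^2|\langle\kappa_-*f_1,\kappa_-*f_2-\sigma\kappa_+*f_2\rangle_{L^2}|\le\sin(\pi\beta)\|f_1\|_*\|f_2\|_* .
\]
Hence $\|f\|_*^2\ge\cos^2(\pi\beta)\|f_2\|_*^2$. As $|\cos\pi\beta|=\sin(\pi/p)=1/M$, this is (b).

Finally, let $\varphi$ be smooth, compactly supported and equal to $1$ on $E$. For $f$ supported in $E$,
\[
2\pi\Big|\int f\Big|=\Big|\int\widehat f\,\overline{\widehat\varphi}\,\Big|\le\big\||\omega|^{\beta-1}\widehat f\,\big\|_{L^2}\big\||\omega|^{1-\beta}\widehat\varphi\,\big\|_{L^2},
\]
and (c) follows from \eqref{fourier}.
\end{proof}

Let $(t_k)$ be given by \eqref{tk}, let $K=\{k_0<k_1<\dots\}$ be an infinite set of nonnegative integers, and let $\ell_k>0$ for $k\in K$. Take adjacent intervals $I_k$, $k\in K$, of lengths $\ell_k$, arranged from left to right. Put $y_k:=\mathbf 1_{I_k}$, and let $X$ be the completion of the span of the $y_k$ in the norm $\|\cdot\|_*$. For $p=1$ this space is isometric to $\ell^1$. For $p>1$ it is a Hilbert space, and the $y_k$ may be viewed as increments of fractional Brownian motion with Hurst index $1/p$.

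By (b), $(y_k)_{k\in K}$ is a Schauder basis of $X$, and the coordinate projection $F_i$ onto the closed span of $\{y_k:k\ge k_i\}$ has norm at most $M$. For a bounded monotone sequence $(\lambda_i)$, the bounded operator
\begin{equation}\label{multiplier}
\lambda_0I+\sum_{i\ge1}(\lambda_i-\lambda_{i-1})F_i
\end{equation}
multiplies $y_{k_i}$ by $\lambda_i$. Its norm is at most $M$ if $0\le\lambda_0\le\lambda_1\le\dots\le1$. It follows that
\begin{equation}\label{operator}
Ay_k:=t_k^{-1}y_k,\qquad k\in K,
\end{equation}
defines a bounded injective operator with dense range, and that $\|e^{-tA}\|\le M$ for $t\ge0$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is contained in Theorem \ref{main}. For necessity, let $p=p_M$ in case (ii). In case (i) it is enough to find a contraction semigroup, so we let $M=p=1$. Assume that $J_p(r)=\infty$. By Proposition \ref{discrete}, the numbers $b_k:=\min(1,G(t_k)r(t_k))$ satisfy $\sum_kb_k^p=\infty$. Define
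\[
K:=\{k\ge0:\ b_i\le2^{|i-k|/2}b_k\ \text{for all }i\ge0\}.
\]
Given $j\ge0$, choose $k$ maximizing $2^{-|j-k|/2}b_k$. Then $b_j\le2^{-|j-k|/2}b_k$, and $k\in K$ by the triangle inequality. Hence $\sum_jb_j^p\le C\sum_{k\in K}b_k^p$, so that
\begin{equation}\label{diverge}
\sum_{k\in K}b_k^p=\infty .
\end{equation}
Put $c_k:=b_k/G(t_k)\le r(t_k)$. For $k<l$ in $K$, \eqref{tk} and the definition of $K$ give
\begin{equation}\label{geometric}
c_l\le2^{-(l-k)/2}c_k,\qquad t_kc_k\le2^{-(l-k)/2}t_lc_l .
\end{equation}

Let $A$ be the operator \eqref{operator} with $\ell_k=b_k^p$, so that $\|y_k\|_*=b_k$, and set
\[
x:=\sum_{k\in K}\frac{y_k}{G(t_k)} .
\]
The series converges absolutely. Since $\Ce_t(A)y_k=(t_k/t)(1-e^{-t/t_k})y_k$, for $t\ge1$ we have
\[
\|\Ce_t(A)x\|_*\le\frac1t\sum_{k\in K,\ t_k\le t}t_kc_k+\sum_{k\in K,\ t_k>t}c_k .
\]
By \eqref{geometric}, the first sum, if nonempty, is at most a constant times its last term. The second is at most a constant times its first term. As $r$ is regular, we obtain $\|\Ce_t(A)x\|_*\le Cr(t)$.

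Suppose that $x\in\dom(g(A))$, and let $y=g(A)x$. Then $Q(1)y=h(A)P(1)x$ with $h(z)=zg(z)$. Comparing coordinates with the help of \eqref{phillips}, we see that the $k$-th coordinate of $y$ is $g(1/t_k)/G(t_k)=1$. So $\sum_{k\in K}y_k$ converges. But by Lemma \ref{model}(a) and \eqref{diverge},
\[
\Big\|\sum_{k\in K,\ k\le n}y_k\Big\|_*=\Big(\sum_{k\in K,\ k\le n}b_k^p\Big)^{1/p}\to\infty,\qquad n\to\infty.
\]
This contradiction shows that \eqref{implication} fails.
\end{proof}

\begin{remark}\label{regularize}
Theorem \ref{sharp} settles the problem for every nonincreasing function $r:[1,\infty)\to(0,\infty)$. Indeed, let $\tilde r(t):=\inf_{s\ge1}\max(1,s/t)r(s)\le r(t)$. By Lemma \ref{abel}, the estimates $\|\Ce_t(A)x\|=\rmO(r(t))$ and $\|\Ce_t(A)x\|=\rmO(\tilde r(t))$ are equivalent. The function $\tilde r$ is either a regular rate or identically zero, and in the latter case these estimates force $x=0$. So Theorem \ref{sharp} holds for $r$ with $J_p(\tilde r)$ in place of $J_p(r)$.
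\end{remark}

The adjoints of the operators \eqref{operator} show that the exponent in the direct theorem cannot be lowered.

\begin{theorem}\label{sharpdirect}
Let $g\in\cD$ and $M\ge1$. There are a Hilbert space semigroup satisfying \eqref{standing} and an element $x\in\ran([1/g](A))$ such that $J_q(x)=\infty$ whenever $1\le q<q_M$.
\end{theorem}

\begin{proof}
Let $p=p_M$, $K=\{0,1,\dots\}$ and $\ell_k=(k+2)^{-1}\log^{-2}(k+2)$. Denote the operator \eqref{operator} by $A_0$. Then $A:=A_0^*$ is bounded and satisfies \eqref{standing}. Since $\sum_k\ell_k<\infty$, Lemma \ref{model}(c) provides $y\in X$ with $\langle y_k,y\rangle_*=\ell_k$ for all $k$. For $x:=[1/g](A)y$ we have $\langle y_k,P_kx\rangle_*=\ell_k/(2G(t_k))$. Hence
\[
G(t_k)\|P_kx\|_*\ge\frac{\ell_k}{2\|y_k\|_*}=\frac12\,\ell_k^{1/q_M}.
\]
This sequence is not in $\ell^q$ for $q<q_M$, and Proposition \ref{discrete} applies.
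\end{proof}

\begin{example}
Let $0<\gamma<1$ and $\alpha>0$. Consider the following Stieltjes functions and rates, the formulas for $r$ being used for large $t$:
\[
\begin{array}{lll}
g(z)=z^{-\gamma},& w(t)=\gamma(1-\gamma),& r(t)=t^{-\gamma}(\log t)^{-\alpha};\\[3pt]
g(z)=\log(1+1/z),& w(t)\sim1/\log t,& r(t)=(\log t)^{-1}(\log\log t)^{-\alpha};\\[3pt]
g(z)=\dfrac{z-1}{z\log z},& w(t)\sim1/\log t,& r(t)=t^{-1}\log t\,(\log\log t)^{-\alpha}.
\end{array}
\]
In each case $J_p(r)<\infty$ exactly when $\alpha p>1$. So \eqref{implication} holds on all Banach spaces if and only if $\alpha>1$, and on all Hilbert spaces if and only if $\alpha>1/p_M$.

In the third case $|g'(1/t)|/t^2\sim1/\log t$. By \cite[Theorem 5.2]{GT}, the integral in \eqref{GTcond} then diverges for every $x\ne0$. Thus Theorem \ref{main}(i) is strictly stronger than \eqref{GTcond} already for Stieltjes functions.
\end{example}

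\section{Appendix}

We record two extensions. The first shows that a gain over the $L^1$ condition persists on all superreflexive spaces, in particular on $L^s$ for $1<s<\infty$. Here we do not determine the best exponents.

\begin{proposition}
Let $X$ be superreflexive. There are $p>1$ and $q<\infty$, depending only on $X$ and $M$, such that parts (ii) and (iii) of Theorem \ref{main} hold on $X$ with $p$ and $q$ in place of $p_M$ and $q_M$.
\end{proposition}

\begin{proof}
The Hilbert space structure entered the proof of Theorem \ref{main} only through \eqref{upper}, for the semigroup and for its adjoint. Since $X^*$ is superreflexive too, it suffices to prove \eqref{upper} for some $p>1$, with a constant depending on $X$ and $M$.

We use the following theorem from \cite{GG} and \cite{Jam}. If $Z$ is superreflexive and $B\ge1$, then there are $p>1$ and $c>0$ such that $\|\sum_kf_k\|\le c(\sum_k\|f_k\|^p)^{1/p}$ for every finite basic sequence $(f_k)$ in $Z$ with basis constant at most $B$.

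Let $Z:=X\oplus_2\ell^2$ and $f_k:=(\Delta_k^2z_k,\|z_k\|\delta_k)$, where $(\delta_k)$ is the unit vector basis of $\ell^2$. For scalars $c_k$,
\[
\sum_{k<j}c_k\Delta_k^2z_k=Q_j\sum_kc_k\Delta_k^2z_k+\sum_{k<j}c_kP_j\Delta_k^2z_k-\sum_{k\ge j}c_kQ_j\Delta_k^2z_k .
\]
By \eqref{offdiag}, the last two sums have norm at most $C\max_k|c_k|\|z_k\|$. Therefore $\|\sum_{k<j}c_kf_k\|\le C\|\sum_kc_kf_k\|$, so the nonzero $f_k$ form a basic sequence with constant at most $C$. As $\|f_k\|\le C\|z_k\|$, \eqref{upper} follows.
\end{proof}

The second extension concerns discrete time. Let $S$ be an operator on $X$ such that $\sup_{n\ge0}\|S^n\|\le M$ and $I-S$ has dense range. Then $A:=I-S$ satisfies \eqref{standing} with the same $M$, since $e^{-tA}=e^{-t}\sum_nt^nS^n/n!$. Put $\mathrm M_n:=n^{-1}\sum_{j=0}^{n-1}S^j$.

\begin{proposition}
Theorems \ref{main}, \ref{sharp} and \ref{sharpdirect} hold for the class of such operators $S$, with $A=I-S$ and with $\mathrm M_{\lfloor t\rfloor}$ in place of $\Ce_t(A)$.
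\end{proposition}

\begin{proof}
With $\rho=n/(n+1)$ we have
\[
\mathrm M_n=(\mathrm M_n+I-S^n)P(n),\qquad P(n)=(1-\rho)^2\sum_{j\ge1}\rho^{j-1}j\,\mathrm M_j .
\]
The proof of Lemma \ref{abel}, with sums in place of integrals, gives
\[
\|\mathrm M_nx\|\le C\|P(n)x\|\le\frac Cn\max_{1\le j\le n}\|j\,\mathrm M_jx\|\le\frac Cn\sum_{j=n}^{3n}\|\mathrm M_jx\| .
\]
Together with \eqref{ab1}, this shows that \eqref{ab2} and \eqref{ab3} hold for $t\ge1$ with the discrete means, and with $7t$ in place of $3t$. As in the proof of Proposition \ref{discrete}, the condition $J_p(x)<\infty$ is then the same for both kinds of means. So is the estimate $\rmO(r(t))$ for a regular rate $r$. Finally, if $A$ is given by \eqref{operator}, then the powers of $I-A$ have the form \eqref{multiplier} with $0\le\lambda_0\le\lambda_1\le\dots\le1$. Hence they and their adjoints have norm at most $M$.
\end{proof}

In particular, on a Hilbert space the fractional coboundaries of Derriennic and Lin \cite{DL} satisfy, for $0<\gamma<1$,
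\begin{align*}
\sum_{n\ge1}\frac{(n^\gamma\|\mathrm M_nx\|)^{p_M}}n<\infty&\ \Longrightarrow\ x\in\ran\big((I-S)^\gamma\big)\\
&\ \Longrightarrow\ \sum_{n\ge1}\frac{(n^\gamma\|\mathrm M_nx\|)^{q_M}}n<\infty,
\end{align*}
and both exponents are the best possible for each $M$.

\end{document}
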